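\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disteq}{\overset{d}{=}}
\DeclareMathOperator{\diag}{diag}

\title{Half-space shift invariance from the Burke property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Lou's shift invariance theorems for half-space geometric and exponential last passage percolation and the half-space log-gamma polymer. It uses neither the RSK correspondences nor the full-space invariance theorems. One local move, the Burke map, produces a Markov kernel that reverses an interval of parameters. This kernel strictly decreases total variation distance between laws with the same shape marginal. Together with a half-turn of the lattice, that forces a flip symmetry, and the shifts are compositions of flips.
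\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Integrable growth models have distributional symmetries that do not come from symmetries of the lattice. Borodin, Gorin, and Wheeler \cite{BGW} discovered shift invariance for colored vertex models, and Galashin \cite{Gal} explained their shift as a composition of two flips. Dauvergne \cite{Dau} proved shift invariance for last passage percolation (LPP) and the log-gamma polymer by combining the RSK and geometric RSK correspondences with lattice symmetries.

In the half space, He \cite{He} proved flip and shift invariance for the colored six-vertex model, and deduced shift invariance of a single passage value in exponential LPP. The general theorems for half-space LPP and the log-gamma polymer are due to Lou \cite{Lou}. Lou computes the laws of the RSK and geometric RSK outputs of a symmetric matrix, using Sch\"utzenberger's lemma and the results of \cite{OSZ}. These computations show that a symmetric square and a full-space square have the same conditional law of crossing values given the shape, which allows Dauvergne's theorems to be imported.

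Here we prove Lou's theorems directly. The only special property of the weights that we need is the Burke property \cite{BCS,Sep}. Its use for exchanging two parameters is known: see \cite{BEMSS} for exponential LPP, \cite{Engel} for polymers, and \cite{PS} for related Markov swap operators. Half-space parameter permutation results appear in \cite{BC,DZ}. Such exchanges leave the boxes where they are. Our contribution is a short argument showing that they also imply flips, and hence shifts.

\subsection{Setup and notation}

Intervals consist of integers, and $[n]=\{1,\dots,n\}$. A \emph{box} is a product $u=I_u\times J_u$ of nonempty finite intervals, its columns and its rows. It is \emph{diagonal} if $I_u=J_u$. We write
\[
u\prec u'\quad\text{if}\quad I_{u'}\subseteq I_u\ \text{ and }\ J_u\subseteq J_{u'},
\]
and then say that $u$ crosses $u'$ horizontally and $u'$ crosses $u$ vertically. For sets of boxes, $U\prec U'$ means that this holds for every pair.

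A \emph{weight of parameter} $\theta>0$ is, according to the model, a geometric variable with mass $(1-e^{-\theta})e^{-\theta k}$ at $k\ge0$, an exponential variable of rate $\theta$, or the inverse of a $\mathrm{Gamma}(\theta)$ variable. Fix $c\in\R$. A sequence $\alpha\in\R^\Z$ is \emph{admissible} if $\alpha_i+\alpha_j>0$ for $i\ne j$ and $c+\alpha_i>0$ for all $i$. The half-space environment $M_\alpha$ is the symmetric array $(M_{ij})$ whose entries with $i\le j$ are independent, where $M_{ij}$ has parameter $\alpha_i+\alpha_j$ for $i\neq j$ and $M_{ii}$ has parameter $c+\alpha_i$. For the polymer, it is $2M_{ii}$ that has parameter $c+\alpha_i$. The geometric parameters of \cite{Lou} are our $e^{-\alpha_i}$ and $e^{-c}$.

A vector of boxes $\mathbf u=(u_1,\dots,u_k)$ is \emph{valid} if there are disjoint up-right paths $\pi_i$ joining the lower-left and upper-right cells of the $u_i$. Its value is
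\[
Z(\mathbf u)=\sum_{\pi}\prod_{x\in\pi_1\cup\dots\cup\pi_k}M_x\quad\text{(polymer)},\qquad
Z(\mathbf u)=\max_{\pi}\sum_{x\in\pi_1\cup\dots\cup\pi_k}M_x\quad\text{(LPP)}.
\]
For $k\le\min(|I_u|,|J_u|)$, let $u^k$ be the vector whose paths join the $k$ leftmost cells in the bottom row of $u$, in order, to the $k$ rightmost cells in its top row. For a set of boxes $U$, let $Z_\alpha[U]$ be the family of values in $M_\alpha$ of all valid concatenations $(u_1^{k_1},\dots,u_r^{k_r})$ with $u_i\in U$. This is $Z_{\tilde M}|_{\mathcal E_D(U)}$ in \cite{Lou}. When boxes are moved by a map $f$, we compare families by pairing each $u^k$ with $f(u)^k$.

Finally, the \emph{completion} $\overline U$ is the set of boxes for which each of $\min I_u$, $\max I_u$, $\min J_u$, $\max J_u$ lies in the convex hull of the values it takes on $U$.

\subsection{Main results}

All statements apply to each of the three models.

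\begin{theorem}[Tower shift]\label{thm:tower}
Let $U_1\prec\dots\prec U_m$ and $U_1'\prec\dots\prec U_m'$ be nonempty sets of boxes, with $U_i'=U_i+t_i$ for some $t_i\in\Z^2$. Suppose that $v\prec U_1$ and $v'\prec U_1'$ for some diagonal boxes $v,v'$. Let $\alpha,\alpha'$ be admissible. Assume that, for each $i$ and each $u\in\overline{U_i}$, the restrictions of $\alpha$ to $I_u$ and $J_u$ are rearrangements of the restrictions of $\alpha'$ to $I_{u+t_i}$ and $J_{u+t_i}$, respectively. Then
\[
Z_\alpha\bigl[\textstyle\bigcup_i U_i\bigr]\disteq Z_{\alpha'}\bigl[\textstyle\bigcup_i U_i'\bigr].
\]
\end{theorem}

\begin{theorem}[Disjoint shift]\label{thm:disjoint}
Let $\alpha$ be constant, and let $V,U_1,\dots,U_m$ and $U_i'=U_i+t_i$ be sets of boxes. Suppose that one diagonal box $v$ crosses all of these boxes horizontally, and that $V\prec U_i$ and $V\prec U_i'$ for all $i$. Suppose also that, for $i\ne j$, the boxes of $U_i$ are disjoint from those of $U_j$, and the boxes of $U_i'$ are disjoint from those of $U_j'$. Then
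\[
Z_\alpha\bigl[V\cup\textstyle\bigcup_i U_i\bigr]\disteq Z_{\alpha}\bigl[V\cup\textstyle\bigcup_i U_i'\bigr].
\]
\end{theorem}

Theorem~\ref{thm:tower} contains Theorems 3.13 and 3.16 of \cite{Lou}, in the full parameter range of Remark 3.19 there, and Theorem~\ref{thm:disjoint} is Theorem 3.14. Theorems 1.2--1.5 of that paper are special cases. We derive both results from a flip symmetry, analogous to those of \cite{Gal,He}. Write $r_K$ for the reflection of $\Z$ that reverses a finite interval $K$.

\begin{theorem}[Flip]\label{thm:flip}
Let $K\subseteq L$ be finite intervals, and let $\rho=r_K\times r_L$ be the half-turn of the plane that preserves $K\times L$. For admissible $\alpha$, let $\alpha'$ equal $\alpha\circ r_K$ on $K$, $\alpha$ on $L\setminus K$, and $\alpha\circ r_L$ outside $L$. Let $F$ be a set of boxes crossing $K\times L$ vertically. Let $E$ be a set of boxes, each of which satisfies
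\begin{enumerate}
\item[\textup{(a)}] $K\subseteq I_u\subseteq J_u\subseteq L$, or
\item[\textup{(b)}] $I_u\subseteq L\setminus K$, $K\subseteq J_u$, and $\alpha'=\alpha$ on $J_u\setminus L$.
\end{enumerate}
Then $(Z_\alpha[E],Z_\alpha[F])\disteq(Z_{\alpha'}[E],Z_{\alpha'}[\rho F])$.
\end{theorem}

\subsection{Idea of proof}

Let $\tau$ list the values of disjoint paths crossing $K\times L$ from bottom to top, and let $*$ denote the effect of the half-turn on $\tau$. Write $\nu$ and $\nu'$ for the laws of $(Z[E],\tau)$ under $\alpha$ and $\alpha'$. The flip amounts to $\nu=\nu'^*$.

We reverse the parameters on $K$ by Burke moves. These fix $Z[E]$ and act on $\tau$ through an explicit Markov kernel $P$, so $\nu P=\nu'$. The same procedure in the rotated environment gives $\nu'^*P=\nu^*$. Therefore
\[
\delta=\nu-\nu'^*\qquad\text{satisfies}\qquad \delta P=-\delta^*,
\]
and $P$ preserves the total variation norm of $\delta$. But $P$ can merge any two states with the same corner-to-corner values, and this forces $\delta=0$. The diagonal of the half space affects only one $2\times2$ computation.

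Besides the beta--gamma identity and memorylessness, we use only the Lindstr\"om--Gessel--Viennot lemma and standard linear algebra.

\subsection{Organization of the text}

Section~\ref{sec:prelim} constructs $P$ and proves the contraction property. Section~\ref{sec:main} proves the three theorems. Its last subsection, which they do not need, recovers Lou's conditional identity and conditional independence theorem.

\subsection*{Statement on the use of AI}

This paper was written by an AI model.

\section{Preliminary results}\label{sec:prelim}

We write formulas for the polymer. For LPP, replace $(+,\times,/)$ by $(\max,+,-)$ and positive constants by $0$. An identity between subtraction-free rational expressions survives this replacement: substitute $e^{x/\varepsilon}$ for each variable $x$, apply $\varepsilon\log$, and let $\varepsilon\to0$. It thus suffices to prove such identities for positive weights, where we may use subtraction in the proof.

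\subsection{Paths and minors}

For a row of weights $w$, let $H(w)$ be the upper triangular matrix with entries $w_iw_{i+1}\cdots w_j$ for $i\le j$. Then
\begin{equation}\label{eq:inverse}
H(w)^{-1}=\diag(1/w)-\Lambda,
\end{equation}
where $\Lambda$ has ones just above the diagonal and zeros elsewhere. The \emph{transfer matrix} $T$ of a box $K\times L$ is the product of these matrices over its rows, from bottom to top. By the Lindstr\"om--Gessel--Viennot lemma, the minor $\Delta_{A,B}(T)$ is the partition function of disjoint paths from the columns $A$ in the bottom row to the columns $B$ in the top row. The \emph{vertical data} $\tau$ of the box is the list of these values, over all $(A,B)$ for which such paths exist. Horizontal data are defined by exchanging rows and columns.

The two lemmas of this subsection are known; compare \cite{NY}, \cite[Section~3]{Dau} and \cite[Lemma~2.2]{Lou}. We include their short proofs.

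\begin{lemma}\label{lem:cut}
\textup{(i)} If every box of $U$ crosses a box $R$ vertically or is disjoint from it, then $Z[U]$ is a function of the vertical data of $R$ and the weights outside $R$. The same holds for horizontal crossings and horizontal data.

\textup{(ii)} If $u\prec u'$, then no valid concatenation has both $u^k$ and $u'^{\,l}$ among its terms.
\end{lemma}

\begin{proof}
Disjoint paths for $u^k$ must fill the first $k$ and the last $k$ antidiagonals of $u$. Between these two corner triangles they form an arbitrary family of $k$ disjoint paths. This description is symmetric in rows and columns. So we may replace the paths for $u^k$, bijectively and without changing the cells they cover, by $k$ paths from the left side of $u$ to its right side.

For vertical crossings in (i), each path that meets $R$ does so in one segment from its bottom to its top. Fix the endpoints of these segments and the parts of the paths outside $R$. The sum over the segments is then an entry of $\tau$, or is empty. For horizontal crossings, first make the replacement above. For (ii), a left-to-right path in $u$ meets every bottom-to-top path in $u'$.
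\end{proof}

Now assume $n=|K|\le|L|$, and number the columns and rows from $1$. For $A\subseteq[n]$ of size $k$, put
\[
\phi(A)=\Delta_{A,[n-k+1,n]}(T),\qquad \sigma_k=\phi([k]).
\]
We call $\sigma=(\sigma_1,\dots,\sigma_n)$ the \emph{shape}. Each $\phi(A)$ is an entry of $\tau$. Indeed, if $A=\{a_1<\dots<a_k\}$, let path $j$ go up column $a_j$ to row $k+1-j$, along that row to column $n-k+j$, and then up. These paths are disjoint. When $A=[k]$ they cover the last $k$ columns, so in LPP with nonnegative weights
\begin{equation}\label{eq:cover}
\phi([n-k+1,n])\le\sigma_k.
\end{equation}

\begin{lemma}\label{lem:flag}
Every entry of $\tau$ is a subtraction-free function of $\phi$.
\end{lemma}

\begin{proof}
Let $T$ be any upper triangular $n\times n$ matrix for which the numbers $D_{i,k}=\phi([i,i+k-1])$ are positive. We show by induction on $n$ that each minor of $T$ is a fixed Laurent polynomial in the $D_{i,k}$ with nonnegative coefficients.

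Put $t_i=T_{in}=D_{i,1}$, $t_{n+1}=1$ and $w_i=t_i/t_{i+1}$. Then $H(w)$ and $T$ have the same last column, so $T=H(w)\diag(\tilde T,1)$ with $\tilde T$ upper triangular. By \eqref{eq:inverse}, row $j<n$ of $\diag(\tilde T,1)$ is $w_j^{-1}$ times row $j$ of $T$, minus row $j+1$. Perform these row operations on the first $k$ rows of the determinant $D_{i,k+1}$ and expand along its last column. This gives $\tilde D_{i,k}=D_{i,k+1}/t_i$. The minors of $H(w)$ are zero or monomials in $w$, so the Cauchy--Binet formula completes the induction.
\end{proof}

\subsection{The Burke move in the full space}

The \emph{Burke map} is
\begin{equation}\label{eq:burke}
(a,g,h)\longmapsto(a',g',h')=\Bigl(\frac{ah}{a+g},\ a+g,\ \frac{gh}{a+g}\Bigr).
\end{equation}
We apply it to inverse weights, and say that $1/w$ has the same parameter as $w$. Inverse weights are gamma variables for the polymer, and are nonpositive in LPP.

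If $a$ and $g$ are independent with parameters $\theta$ and $\eta$, then $a+g$ has parameter $\theta+\eta$ and is independent of $a/g$. For the polymer this is the beta--gamma identity. For LPP it is the usual fact about the minimum and the difference of two geometric or exponential variables. The map \eqref{eq:burke} exchanges $a+g$ with $h$ and keeps the ratio, since $a'+h'=h$ and $a'/h'=a/g$. As a pair is determined by its sum and ratio, we get the \emph{Burke property}:
\begin{equation}\label{eq:property}
\begin{gathered}
\text{if $a,g,h$ are independent with parameters $\theta,\ \eta,\ \eta+\theta$,}\\
\text{then $a',g',h'$ are independent with parameters $\theta,\ \eta+\theta,\ \eta$.}
\end{gathered}
\end{equation}

The \emph{column move} on $\{i,i+1\}\times L$ with input $a$ is the following operation on an array. Let $g_j=1/M_{ij}$ and $h_j=1/M_{i+1,j}$. Starting with the carrier $a_{\min L}=a$, go up the rows $j\in L$ and apply
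\[
(a_j,g_j,h_j)\longmapsto(a_{j+1},g_j',h_j').
\]
In LPP, nonnegative weights stay nonnegative. The \emph{row move} on $L\times\{i,i+1\}$ is the transposed operation. These moves are instances of the geometric crystal operators of \cite{BK}.

Let $y_i(a)$ be the identity matrix with an extra entry $a$ in position $(i+1,i)$. For an $n\times n$ matrix $N$, put
\[
(N\phi)(A)=\sum_{|B|=|A|}\Delta_{A,B}(N)\,\phi(B)=\Delta_{A,[n-|A|+1,n]}(NT).
\]

\begin{lemma}\label{lem:column}
\textup{(i)} The column move preserves the horizontal data of $\{i,i+1\}\times L$.

\textup{(ii)} If $i,i+1\in K$, it changes the function $\phi$ of $K\times L$ to $y_i(a)\phi$.
\end{lemma}

\begin{proof}
From \eqref{eq:burke},
\[
g_j'=g_j+a_j,\qquad h_j'=h_j-a_{j+1},\qquad g_j'h_j'=g_jh_j,\qquad a_jh_j'=a_{j+1}g_j.
\]
The horizontal transfer matrix has inverse $(\diag h-\Lambda)(\diag g-\Lambda)$. This depends only on the quantities $g_jh_j$ and $h_j+g_{j+1}$, which are unchanged. That proves (i).

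Let $H_j$ and $H_j'$ be the matrices of row $j$ before and after the move. By \eqref{eq:inverse},
\[
H_j'^{-1}y_i(a_j)=y_i(a_{j+1})H_j^{-1}.
\]
Indeed, only the entries $(i,i)$, $(i+1,i+1)$ and $(i+1,i)$ need checking, and they are the first, second and fourth relations above. Multiplying over the rows gives $y_i(a)T=T'y_i(a')$, where $a'$ is the final carrier. The factor $y_i(a')$ adds a multiple of column $i+1$ to column $i$, which changes no minor on the last $k$ columns. That proves (ii).
\end{proof}

\subsection{The Burke move in the half space}

For $i,i+1\in L$, the \emph{symmetric move} is the column move on $\{i,i+1\}\times L$ followed by the row move on $L\times\{i,i+1\}$, with the same input $a$.

\begin{lemma}\label{lem:symmetric}
Suppose that $\alpha_i<\alpha_{i+1}$, and that $a$ is independent of $M_\alpha$ with parameter $\alpha_{i+1}-\alpha_i$. After the symmetric move, the weights on $L\times L$ have the half-space law with $\alpha_i$ and $\alpha_{i+1}$ exchanged.
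\end{lemma}

\begin{proof}
Until they reach the block $\{i,i+1\}^2$, the two moves are mirror images. So they arrive there with the same carrier, which we again call $a$. Let $(p,b,b,d)$ be the inverse weights at $(i,i)$, $(i+1,i)$, $(i,i+1)$, $(i+1,i+1)$. Two applications of \eqref{eq:burke} for each move give
\[
(p,b,b,d)\ \xrightarrow{\text{column}}\ \Bigl(p+a,\ \frac{bp}{p+a},\ \frac{b(p+2a)}{p+a},\ \frac{d(p+a)}{p+2a}\Bigr)\ \xrightarrow{\text{row}}\ \Bigl(p+2a,\ b,\ b,\ \frac{dp}{p+2a}\Bigr).
\]
In both moves the carrier becomes $ab/(p+a)$ and then $ad/(p+2a)$. Hence the moves are again mirror images beyond the block, and the new array is symmetric.

The net effect on the block is to fix $b$ and apply the Burke map to $(a,p/2,d/2)$. The whole move is therefore a chain of Burke maps on distinct pairs of independent variables. The pair $(p/2,d/2)$ has parameters $(c+\alpha_i,c+\alpha_{i+1})$. The other pairs have parameters $(\alpha_i+\alpha_j,\alpha_{i+1}+\alpha_j)$, for $j\in L\setminus\{i,i+1\}$. Apply \eqref{eq:property} along the chain.
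\end{proof}

Lemmas~\ref{lem:cut} and \ref{lem:column} give two deterministic properties of the symmetric move.
\begin{enumerate}
\item[(S1)] It preserves $Z[E]$ if every box of $E$ horizontally crosses or misses $\{i,i+1\}\times L$, and also vertically crosses or misses $L\times\{i,i+1\}$.
\item[(S2)] If $i,i+1\in K\subseteq L$, it changes $\phi$ to $y_i(a)\phi$, since the row move preserves the vertical data of $K\times L$.
\end{enumerate}

\subsection{A contracting kernel}\label{sec:kernel}

Suppose that the parameters on $K=[n]$ satisfy $\alpha_1<\dots<\alpha_n$. Reverse their order by the moves
\[
i=1,2,\dots,n-1;\qquad i=1,2,\dots,n-2;\qquad\dots;\qquad i=1.
\]
Each move exchanges an increasing pair. Give it a new independent input whose parameter is the difference of that pair. Whether we use column moves or symmetric moves, $\phi$ becomes $N\phi$, where
\[
N=C_1C_2\cdots C_{n-1},\qquad C_k=y_k(a_{k,k})\cdots y_1(a_{k,1}),
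\]
and the $a_{k,i}$ are the inputs. (This is Lusztig's parametrization \cite{Lus}; see \cite{Chh} for its use with gamma variables.) By Lemma~\ref{lem:flag}, the rule $\phi\mapsto N\phi$ defines a Markov kernel $P$ on the possible vertical data of $K\times L$. It preserves the shape, because $N$ is lower unitriangular. We let $P$ act on pairs $(s,\tau)$, with $s\in\R^d$, by leaving $s$ alone.

In the exponential model, call $\tau$ \emph{generic} if $\phi(A)\neq\sigma_{|A|}$ whenever $A\ne[|A|]$. This holds almost surely, in the half space or the full space. Indeed, paths from $A$ cover fewer cells than paths from $[|A|]$, so their weights are different linear forms in the independent variables. In the other two models, call every $\tau$ generic.

\begin{proposition}\label{prop:contract}
Let $\delta\ne0$ be a finite signed measure on pairs $(s,\tau)$, carried by generic $\tau$, whose marginal on $(s,\sigma)$ is zero. Then $\|\delta P\|<\|\delta\|$ in total variation.
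\end{proposition}

\begin{proof}
Otherwise $\delta^+P$ and $\delta^-P$ are mutually singular. Then some set has $P(x,\cdot)$-probability $1$ for $\delta^+$-almost every $x$, and $0$ for $\delta^-$-almost every $x$. The nonzero measures $\delta^\pm$ have the same marginal on $(s,\sigma)$, so they can be coupled to agree there. It therefore suffices to prove the following: \emph{if $\tau_1,\tau_2$ are generic and have the same shape, then $P(\tau_1,\cdot)$ and $P(\tau_2,\cdot)$ are not mutually singular.}

The last row of $N$ is that of $C_{n-1}$, with entries $a_{n-1,j}\cdots a_{n-1,n-1}$ for $j<n$. It determines the inputs of $C_{n-1}$, and by induction all $\binom n2$ inputs are rational functions of $N$. So positive inputs parametrize diffeomorphically an open subset $\Omega$ of the lower unitriangular group.

\emph{The polymer.} Reverse the order of the columns of $T_1$. The leading principal minors of the result are $\pm\sigma_k\neq0$, so it factors as a lower unitriangular matrix $\ell_1$ times an upper triangular matrix. Define $\ell_2$ from $T_2$ in the same way. For $|A|=k$,
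\[
(N\phi_j)(A)=\sigma_k\,\Delta_{A,[k]}(N\ell_j),\qquad j=1,2.
\]
The law of $N\ell_j$ is equivalent to Lebesgue measure on the open set $\Omega\ell_j$. So we need only show that $\Omega\ell$ meets $\Omega$, where $\ell=\ell_1\ell_2^{-1}$. Conjugation by $\diag(\varepsilon,\varepsilon^2,\dots,\varepsilon^n)$ sends $y_i(a)$ to $y_i(\varepsilon a)$, and hence preserves $\Omega$. It sends $\ell$ to a matrix $\ell_\varepsilon$ that tends to the identity as $\varepsilon\to0$. Since $\Omega$ is open, $\Omega\ell_\varepsilon$ meets $\Omega$ for small $\varepsilon$. Now conjugate back.

\emph{LPP.} The minors of $N$ are polynomials in the inputs with nonnegative coefficients. The polynomials $\Delta_{A,[k]}(N)$ and $\Delta_{[n-k+1,n],A}(N)$ are nonzero, since $\Omega$ is open and these minors do not vanish identically on the group. In max-plus form,
\begin{equation}\label{eq:maxplus}
(N\phi)(A)=\max_B\bigl(\Delta_{A,B}(N)+\phi(B)\bigr),
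\end{equation}
where $B$ runs over the nonzero polynomials. Each $\Delta_{A,B}(N)$ is now a continuous function of the inputs, equal to $0$ when they all vanish.

Apply the column moves with zero inputs to an array with data $\tau_j$. The new array is nonnegative and has the same shape, so \eqref{eq:cover} and \eqref{eq:maxplus} give
\[
\max_{|B|=k}\phi_j(B)=(N\phi_j)([n-k+1,n])\le\sigma_k=\phi_j([k]).
\]
Thus $B=[k]$ attains the maximum in \eqref{eq:maxplus} when all inputs are zero. In the exponential model, genericity shows that it also does so when they are close enough to zero. In either model, with positive probability,
\[
(N\phi_1)(A)=\Delta_{A,[|A|]}(N)+\sigma_{|A|}=(N\phi_2)(A)\qquad\text{for all }A.\qedhere
\]
\end{proof}

\section{Invariance results for half-space models}\label{sec:main}

Equality in law of infinite families is a statement about their finite subfamilies, and our hypotheses pass to nonempty subsets. So from now on all sets of boxes are finite.

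\subsection{Flip invariance}

Let $\tau^*$ be the vertical data of the array on $K\times L$ after a half-turn. Its $(A,B)$ entry is the $(r_KB,r_KA)$ entry of $\tau$. Thus $*$ is an involution that preserves the shape. We extend it to pairs $(s,\tau)$, and to measures, by leaving $s$ alone.

\begin{proof}[Proof of Theorem~\ref{thm:flip}]
Let $\nu$ and $\nu'$ be the laws of $(Z[E],\tau)$ in $M_\alpha$ and $M_{\alpha'}$. We first prove
\begin{equation}\label{eq:key}
\nu=\nu'^*.
\end{equation}
By (b), the weights that $E$ uses outside $L\times L$ have the same law in the two environments. They are independent of the weights inside $L\times L$, and no move below changes them.

\emph{Step 1: strictly increasing parameters on $K$.} Reverse these parameters by the symmetric moves of Subsection~\ref{sec:kernel}. The boxes of $E$ satisfy the condition in (S1) for each move. So Lemma~\ref{lem:symmetric}, (S1) and (S2) give
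\[
\nu P=\nu'.
\]
Next rotate $M_{\alpha'}$, together with all the boxes, by $r_L\times r_L$. The result is again a half-space environment. Its parameters on $r_LK$ are the original increasing sequence, and the vertical data of $r_LK\times L$ are $\tau^*$. The rotated boxes of $E$ still satisfy the condition in (S1). Reversing the parameters on $r_LK$ produces, on $L\times L$, the law of the rotation of $M_\alpha$. Hence
\[
\nu'^*P=\nu^*.
\]
Put $\delta=\nu-\nu'^*$. Its marginal on $(Z[E],\sigma)$ is zero, because $\nu'=\nu P$ and both $P$ and $*$ preserve this marginal. Also $\delta P=\nu'-\nu^*=-\delta^*$, so $\|\delta P\|=\|\delta\|$. Proposition~\ref{prop:contract} gives $\delta=0$.

\emph{Step 2: general parameters.} Choose $\tilde\alpha\ge\alpha$ that equals $\alpha$ outside $K$ and is strictly increasing on $K$. It is admissible. Since $T_{ii}=\prod_{j\in L}M_{ij}$, the law of the weights on $L\times L$ under $\alpha$ has density proportional to
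\begin{equation}\label{eq:tilt}
\prod_{i\in K}T_{ii}^{\tilde\alpha_i-\alpha_i}\quad\text{(polymer)},\qquad
\exp\sum_{i\in K}(\tilde\alpha_i-\alpha_i)T_{ii}\quad\text{(LPP)}
\end{equation}
with respect to their law under $\tilde\alpha$. For the primed environments, the density is proportional to the same function of $\tau^*$. So \eqref{eq:key} for $\tilde\alpha$ implies \eqref{eq:key} for $\alpha$.

\emph{Step 3: the boxes of $F$.} By Lemma~\ref{lem:cut}(i), $Z_\alpha[F]$ is a function of $\tau$ and the weights on $K\times(\Z\setminus L)$. The family $Z_{\alpha'}[\rho F]$ is the same function evaluated on the array $M_{\alpha'}\circ\rho$, whose vertical data are $\tau^*$. In both arrays, the weights on $K\times(\Z\setminus L)$ are independent with parameters $\alpha_i+\alpha_j$. They are also independent of $(Z[E],\tau)$, which uses only cells with column in $L$, none of them in this set or its mirror image. The theorem now follows from \eqref{eq:key}.
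\end{proof}

As in \cite{Gal}, two flips make a shift.

\begin{corollary}\label{cor:shift}
Let $K,L,E,F$ be as in Theorem~\ref{thm:flip}, with boxes of type \textup{(b)} allowed only when $\alpha$ is constant. Each of the following operations preserves the law of $(Z[E],Z[F])$.
\begin{enumerate}
\item[\textup{(1)}] Suppose $K=[p,q]$ and $I_u\subseteq[p+1,q]$ for $u\in F$. Move $F$ one step left. Lower the positions of $\alpha_{p+1},\dots,\alpha_q$ by one, and put $\alpha_p$ in position $q$.
\item[\textup{(2)}] Suppose $L=[p,q]$ and $J_u\supseteq[p-1,q]$ for $u\in F$. Move $F$ one step up. Raise the positions of the parameters outside $L$ by one, except that $\alpha_{p-1}$ goes to position $q+1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), flip in $[p+1,q]\times L$ and then in $[p,q]\times L$. For (2), flip in $K\times[p,q]$ and then in $K\times[p,q+1]$.
\end{proof}

\subsection{Disjoint shifts in homogeneous models}

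\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
We may add $v$ to $V$. Let $K_0$ be the intersection of the column intervals of the boxes of $V$, and let $L$ be the union of their row intervals. Every box of $\bigcup U_i$ or $\bigcup U_i'$ crosses $K_0\times L$ vertically.

Split $\bigcup U_i$ into \emph{clusters}, the connected components of the relation of overlapping. Each cluster lies in one $U_i$, and its translate by $t_i$ is a cluster of $\bigcup U_i'$. Distinct clusters occupy disjoint intervals of columns in $K_0$. By Lemma~\ref{lem:cut}(ii), a valid concatenation uses only boxes of $V$ or only boxes of clusters. In the second case its value factors over the clusters. So it suffices to move the clusters to their targets while preserving the joint law of $Z[V]$ and the $Z[C]$, with $C$ ranging over the clusters.

Whenever we flip in an interval $K\subseteq K_0$ that cuts no cluster, we put the clusters inside $K$ into $F$ and everything else into $E$. The boxes of $V$ then have type (a), and the other clusters have type (b).

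Partition $K_0$ into the intervals of the clusters and single unused columns. For two adjacent pieces $K_1,K_2$, flip in $K_1\times L$, in $K_2\times L$, and in $(K_1\cup K_2)\times L$. Each cluster involved is turned twice, so the effect is to exchange the two pieces by horizontal translations. Such exchanges bring every cluster to its target columns. Then move each cluster vertically to its target, using Corollary~\ref{cor:shift}(2) or its inverse. This is allowed because the rows of its boxes contain $L$ at the start and at the end, and hence at every step in between.
\end{proof}

\subsection{Tower shifts in inhomogeneous models}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Lemma~\ref{lem:cut}(ii), $Z[\bigcup U_i]$ consists of the families $Z[U_1],\dots,Z[U_m]$. Let $K_i^-$ and $K_i^+$ be the intersection and the convex hull of the column intervals in $U_i$, and define $L_i^\pm$ likewise for rows. The crossing hypotheses give
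\[
K_m^-\subseteq K_m^+\subseteq\dots\subseteq K_1^-\subseteq K_1^+\subseteq L_1^-\subseteq L_1^+\subseteq\dots\subseteq L_m^-\subseteq L_m^+ .
\]
Put $L_0^+=K_1^+$.

Say that two towers with parameters \emph{match} if corresponding layers are translates, and these translations identify the parameters term by term on $K_i^+\setminus K_i^-$ and $L_i^+\setminus L_i^-$, and up to order on $K_i^-$ and $L_i^-$. This is an equivalence relation.

Our two towers match. Indeed, $K_i^-$, if nonempty, is the column interval of a box in $\overline{U_i}$. If $x\in K_i^+\setminus K_i^-$, then either $[x,\max K_i^+]$ and $[x+1,\max K_i^+]$ are both such intervals, or $[\min K_i^+,x]$ and $[\min K_i^+,x-1]$ are. Comparing the two multisets of parameters identifies $\alpha_x$. The same applies to rows.

We now put each tower in a standard position. Take $E=\bigcup_{j\le i}U_j$ and $F=\bigcup_{j>i}U_j$ in the following operations.
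\begin{itemize}
\item If $1\le i<m$ and $\min K_i^-<\min K_{i+1}^+$, apply Corollary~\ref{cor:shift}(1) with $L=L_i^+$ and with $K$ equal to $K_{i+1}^+$ extended by one column on the left.
\item If $0\le i<m$ and $\min L_{i+1}^-<\min L_i^+$, apply Corollary~\ref{cor:shift}(2) with $K=K_{i+1}^+$ and $L=L_i^+$.
\end{itemize}
Each operation preserves the joint law and the chain of inclusions. It produces a matching tower, because the parameters travel with the intervals that move, and are only permuted inside the intervals that stay. It reduces one of these differences of left endpoints by one and leaves the others alone. So we may assume that all the differences vanish for both towers.

The position of a tower is now determined by $\min K_1^+$. After translating one environment along the diagonal, the two towers coincide. Since they match, $\alpha$ and $\alpha'$ differ on $L_m^+$ only by permutations within the intervals
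\[
K_m^-,\qquad K_i^-\setminus K_{i+1}^+\quad(1\le i<m),\qquad L_{i+1}^-\setminus L_i^+\quad(0\le i<m).
\]
Every $I_u$ and every $J_u$ in the tower either contains such an interval or misses it. By Lemma~\ref{lem:symmetric} and (S1), with $L=L_m^+$, exchanging two adjacent parameters in it preserves the joint law. These exchanges turn $\alpha$ into $\alpha'$ on $L_m^+$, and no other parameters are used.
\end{proof}

\subsection{Conditional laws}

The contraction property also gives the remaining two results of \cite{Lou}. Consider a full-space environment of the same type, with independent weights of parameters $\alpha_i+\beta_j>0$.

\begin{proposition}\label{prop:conditional}
Let $K\subseteq L$, and let $E$ consist of boxes of type \textup{(a)}. There is one kernel $G(\sigma,\cdot)$ that is both the conditional law of $\tau$ given $(Z[E],\sigma)$ in $M_\alpha$, and the conditional law of $\tau$ given $\sigma$ in the full-space environment.
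\end{proposition}

The case $K=L$ gives the conditional identity \cite[Theorem~3.1]{Lou}. Taking $E=\{K\times J:K\subseteq J\subseteq L\}$ gives the conditional independence \cite[Theorem~3.18]{Lou}.

\begin{proof}
Changing the parameters on $K$ multiplies both laws by the same function \eqref{eq:tilt} of $\tau$, up to constants. By Bayes' formula we may therefore assume that they are strictly increasing. Let $\Pi$ be $P$ followed by $*$. Step 1 above gives $\nu\Pi=\nu$. The same step with column moves alone gives $\mu\Pi=\mu$ for the full-space law $\mu$ of $\tau$.

Let $\bar\mu$ be the sum of the two laws of $\tau$, and let $G$ be its conditional kernel given $\sigma$. Let $\lambda$ be either $\mu$, or the half-space law of $\tau$ restricted to an event determined by $Z[E]$. Then $\lambda\le\bar\mu$, and both measures are $\Pi$-invariant. Write $g$ for the density of the shape marginal of $\lambda$ with respect to that of $\bar\mu$. Since $\Pi$ preserves the shape, $\lambda-g(\sigma)\bar\mu$ is $\Pi$-invariant, and its shape marginal is zero. It vanishes by Proposition~\ref{prop:contract}. So every such $\lambda$ has conditional kernel $G$, which is the assertion.
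\end{proof}

\end{document}
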